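\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym,indentfirst}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\uav}{u^{\mathrm{av}}}
\newcommand{\uFL}{u^{\mathrm{FL}}}

\begin{document}

\title{Point-source approximation of the acoustic waves reflected by a cluster of small holes in the time-domain: the full range of regimes and the optimal error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We approximate by point-sources the transient wave scattered in $\R^3$ by $M$ sound-soft holes of size $\ve$ and minimum distance $d$. Sini, Wang and Yao stated such an expansion for sparse clusters, with $M=O(\ve^{-1})$ and $d\ge\ve^{1/2}$. We assume only $d\geq 20\ve$. If the sources sit at the centers of charge and their signals solve a time-averaged, retarded algebraic system, the error is $O(M\ve^3+(\ve/d)^3\min\{1,M\ve\})$, uniformly in the number and the shapes of the holes. In every regime $M\lesssim\ve^{-s}$, $d\gtrsim\ve^\beta$, $0\le s\le3\beta<3$, no approximation that uses only the capacitances and the centers has a better order. We then return to the system without averaging. It is valid for every $\beta<1$ for suitable Gevrey signals, and for all smooth signals if $\beta\le 1/3$ or $\beta+2s/3<1$. For $\beta>2/3$ the last threshold is sharp.
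\end{abstract}

\section{Introduction}

This paper deals with the field produced when a transient acoustic wave meets many small sound-soft obstacles, called holes. The wave speed is normalized to $1$. The holes $D_1,\dots,D_M$ are Lipschitz domains in a fixed ball $\Omega\subset\R^3$, and $D$ is their union. A source at $z^*$ emits the wave
\[
u^i(x,t)=\frac{\lambda(t-|x-z^*|)}{4\pi|x-z^*|},
\]
where $\lambda\in C^\infty(\R)$ is causal, i.e.\ zero for $t\le0$. The scattered field $u^s$ is the causal solution of
\begin{equation}\label{ibvp}
u^s_{tt}-\Delta u^s=0\ \text{ in }\R^3\setminus\overline D,\qquad u^s=-u^i\ \text{ on }\partial D.
\end{equation}
We put $d_{ij}:=\mathrm{dist}(D_i,D_j)$ and describe the cluster by two numbers $\ve$ and $d$ with
\begin{equation}\label{sep}
\mathrm{diam}\,D_j\le\ve,\qquad 20\ve\le d\le\min\{1,\min_{i\ne j}d_{ij}\}.
\end{equation}
The source and the observation points lie in $X:=\{x:\mathrm{dist}(x,D)\ge\rho\}$, where $\rho>0$ is fixed and $\ve\le\rho/8$. Since $Md^3\lesssim1$, the regimes of interest are
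\begin{equation}\label{reg}
M\lesssim\ve^{-s},\qquad d\gtrsim\ve^\beta,\qquad 0\le s\le3\beta<3 .
\end{equation}

The capacitance $C_j$ and the equilibrium probability measure $\nu_j$ on $\partial D_j$ are defined by
\[
\int\frac{d\nu_j(y)}{4\pi|x-y|}=\frac1{C_j},\qquad x\in D_j .
\]
We set $r_j:=C_j/(4\pi)$. By \emph{centers} we mean any points $z_j$ in the convex hulls of the $\overline{D_j}$. The particular choice $z_j=\int y\,d\nu_j(y)$ gives the \emph{centers of charge}. We seek approximations of $u^s$ of the form
\begin{equation}\label{ps}
\sum_{j=1}^M\frac{C_j\alpha_j(t-|x-z_j|)}{4\pi|x-z_j|}.
\end{equation}

Sini, Wang and Yao \cite{SWY} determine the causal signals $\alpha_j$ from the Foldy--Lax system
\begin{equation}\label{FL}
\alpha_i(t)+\sum_{j\ne i}\frac{C_j\alpha_j(t-|z_i-z_j|)}{4\pi|z_i-z_j|}=-u^i(z_i,t),\qquad i=1,\dots,M.
\end{equation}
We write $\uFL$ for the resulting field \eqref{ps}. Their Theorem 1.1 states that $u^s-\uFL=O(\ve^{2-s}+\ve^{3-2s}+\ve^{3-2\beta-s})$ under the condition
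\begin{equation}\label{old}
\ve\,\Sigma<1,\qquad \Sigma:=\max_i\sum_{j\ne i}d_{ij}^{-2},
\end{equation}
which they express as $2\beta+s/3\le1$. In that range $s\le1$, and the error is $O(\ve^{2-s})$. The arXiv version also requires $\sum_n\max_{[0,T]}|\lambda^{(n)}|<\infty$. This makes $\lambda$ analytic on $[0,T]$, hence zero there by causality, so that hypothesis has to be removed in any case.

The closest later work is by Kachanovska and Savchuk \cite{KS}, following the Galerkin approach of \cite{K}. They note that \eqref{FL} can have spurious growing solutions, and they construct stable models with error $O(\ve^3)$. Their main theorem is stated for a fixed number of holes at fixed positions, with a constant depending on the configuration. For many holes, related expansions are known in elliptic problems. Maz'ya and Movchan \cite{MM} treat the Laplacian for $\ve\lesssim d^{7/4}$, with remainder $O(\ve+\ve^2d^{-7/2})$. Challa, Mantile and Sini \cite{CMS} treat a fixed frequency under restrictions that include $s\le\min\{2,3-3\beta\}$. Our aim is to cover all of \eqref{reg} in the time-domain, with the best possible error.

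To do so, we average \eqref{FL} over the time needed to cross a ball of capacitance $C_i$:
\begin{equation}\label{AV}
\alpha_i(t)=-\frac1{2r_i}\int_t^{t+2r_i}\Big[u^i(z_i,\tau)+\sum_{j\ne i}\frac{C_j\alpha_j(\tau-|z_i-z_j|)}{4\pi|z_i-z_j|}\Big]d\tau .
\end{equation}
We write $\uav$ for the resulting field \eqref{ps}. This is Foldy's system with the exact monopole amplitude of a ball of radius $r_i$. Up to a diagonal rescaling, its matrix is that of the simplified model of \cite{KS}, so the novelty lies in the estimates and not in the system. Set
\[
m:=\min\{1,M\ve\},\qquad E:=M\ve^3+\Big(\frac\ve d\Big)^3m,\qquad
E':=(M\ve^3m)^{1/2}+m\min\Big\{\Big(\frac\ve d\Big)^{3/2},\ve^2\Sigma\Big\}.
\]

\begin{theorem}\label{Main}
Assume \eqref{sep}, and let $\lambda$ be smooth, causal and compactly supported. Then \eqref{AV} has a unique causal solution. If the $z_j$ are the centers of charge, then
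\begin{equation}\label{main}
|u^s(x,t)-\uav(x,t)|\le K(1+t)^{12}\,\|\lambda\|_{W^{14,1}(\R)}\,E,\qquad x,z^*\in X,\ t\ge0,
\end{equation}
where $K$ depends only on $\Omega$ and $\rho$. For arbitrary centers, \eqref{main} holds with $E+E'$ in place of $E$.
\end{theorem}

The compact support is no restriction, because the fields up to time $T$ depend only on $\lambda|_{[0,T]}$. We always have $E\lesssim(\ve/d)^3$, the local volume fraction, and $E'\lesssim(\ve/d)^{3/2}$. In the regime \eqref{reg},
\begin{equation}\label{gamma}
E\lesssim\ve^\gamma,\qquad \gamma:=\min\{3-s,\ 3-3\beta+(1-s)_+\}>0 .
\end{equation}
For $s=1$, $\beta=1/3$, the regime of the effective medium in \cite{SWY}, the error is $O(\ve^2)$ instead of $O(\ve)$. The exponent $\gamma$ cannot be improved by any approximation that uses only the capacitances and the centers of charge.

\begin{theorem}\label{Opt}
Let $0\le s\le3\beta<3$, and let $\lambda\ge0$ be a nonzero signal as in Theorem \ref{Main}. There are $z^*$ and $T,c>0$ with the following property. For each small $\ve$ there are two clusters satisfying \eqref{reg}, with the same capacitances and the same centers of charge, whose scattered fields obey
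\[
\max_{0\le t\le T}|u_1^s(z^*,t)-u_2^s(z^*,t)|\ge c\,\ve^\gamma .
\]
\end{theorem}

We next turn to the system \eqref{FL} itself. Let $\sigma_*$ be the least $\sigma\ge1$ for which
\begin{equation}\label{kato}
\max_i\sum_{j\ne i}\frac{C_je^{-\sigma|z_i-z_j|}}{4\pi|z_i-z_j|}\le\frac12 .
\end{equation}
A signal has Gevrey order $\theta$ if on each bounded interval $|\lambda^{(n)}|\le K^{n+1}(n!)^\theta$ for some $K$ and all $n$.

\begin{theorem}\label{Orig}
Consider clusters satisfying \eqref{sep} with $\ve\to0$, and a smooth causal signal $\lambda$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\sigma_*=O(\log(1/\ve))$;
\item[(b)] $\lambda$ has Gevrey order $\theta>1$, and $\ve\sigma_*^{2\theta-1}\to0$.
\end{enumerate}
Then, for each $T$, uniformly for $x,z^*\in X$ and $0\le t\le T$,
\[
u^s(x,t)=\uFL(x,t)+O(\ve m+E)
\]
for the centers of charge. For arbitrary centers the error is $O(\ve m+E+E')$. In the regime \eqref{reg}, condition (a) holds if $\beta\le1/3$ or $\beta+2s/3<1$, and $\ve\sigma_*^{2\theta-1}\to0$ if $(2\theta-1)(3\beta-1)<2$.
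\end{theorem}

\begin{theorem}\label{Fail}
Let $2/3<\beta<1$, $\beta+2s/3>1$, $|z^*|=1$ and $T>2$. There are a smooth causal signal and a sequence of clusters of equal balls, with $\ve\to0$, $M\le\ve^{-s}$ and $d\ge\ve^\beta$, such that $u^s(z^*,T)\to0$ while $|\uFL(z^*,T)|\to\infty$.
\end{theorem}

We make three comments on these results.
\begin{enumerate}
\item Condition \eqref{old} gives $\sigma_*=O(1)$, because $e^{-\sigma r}\le(\sigma r)^{-1}$. It also gives $d_{ij}^2>\ve$, whence $\ve m+E+E'\lesssim M\ve^2$. So Theorem \ref{Orig} contains the expansion of \cite{SWY}, now for every smooth causal signal.
\item There are nonzero causal signals that have every Gevrey order $\theta>1$ \cite[Section 1.3]{Hor}. For them, \eqref{FL} is valid in the whole range \eqref{reg}. The signal $\exp(-t^{-2})$ of the experiments in \cite{SWY} has order $3/2$, and is covered for all $\beta<2/3$.
\item For $\beta>2/3$, the line $\beta+2s/3=1$ is the exact threshold for the validity of \eqref{FL} with arbitrary smooth signals. We do not decide this validity on the line itself, nor beyond it when $1/3<\beta\le2/3$. We also do not claim that the Gevrey order in (b), or the term $E'$, is optimal.
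\end{enumerate}

The proof of Theorem \ref{Main} rests on the coercivity estimate of Bamberger and Ha Duong \cite{BH} and on a stationary functional of Schwinger type. The equilibrium measures serve as trial densities, as in \cite{KS}. Spreading point charges over balls to gain positivity is a device of \cite{MM}. The volume fraction plays a similar role in H\"ofer's analysis of the method of reflections for Stokes flows \cite{Hof}.

Section \ref{sec2} contains uniform estimates for the algebraic system, and Section \ref{sec3} completes the proof of Theorem \ref{Main}. Theorem \ref{Orig} is proved in Section \ref{sec4}. The two examples of Section \ref{sec5} prove Theorems \ref{Opt} and \ref{Fail}.

\section{Proof of Theorem \ref{Main}: the algebraic system}\label{sec2}

In this section the centers are arbitrary. The constants in $\lesssim$ and $O(\cdot)$ depend only on $\Omega$ and $\rho$, unless we say otherwise. Put $h:=d/10\ge2\ve$. Then
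\[
\overline{D_j}\subset\overline B(z_j,\ve),\qquad r_j\le\ve,\qquad |z_i-z_j|\ge0.9\,d_{ij}\ge9h,
\]
and $X$ is at distance at least $\rho/2$ from every ball $B(z_j,2\ve)$. The right-hand side of \eqref{AV} involves $\alpha_j$ only at times $\le t-7h$, and $\lambda$ only at times $\le t$. Hence both \eqref{AV} and \eqref{FL} have unique causal solutions, which are obtained by time stepping and grow at most exponentially.

We use the Laplace transform $\hat f(p)=\int_0^\infty e^{-pt}f(t)\,dt$, where $p=\sigma+i\omega$ and $\sigma>0$. Set
\[
L:=\frac{1+|p|}{\min\{1,\sigma\}},\qquad G(x):=\frac{e^{-p|x|}}{4\pi|x|},\qquad G_y:=G(\cdot-y).
\]
Note that $|\nabla^kG(x)|\lesssim(1+|p||x|)^k|x|^{-1-k}$ for $k\le3$. On $H^1(\R^3)$ we define
\[
a(u,v):=\int_{\R^3}(\nabla u\cdot\nabla v+p^2uv),\qquad \|u\|^2:=\int_{\R^3}(|\nabla u|^2+|p|^2|u|^2).
\]
The form $a$ is bilinear and symmetric, and
\begin{equation}\label{coer}
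|a(u,v)|\le\|u\|\|v\|,\qquad \mathrm{Re}\,\big(\bar p\,a(u,\bar u)\big)=\sigma\|u\|^2 .
\end{equation}
Let $V\subset H^1(\R^3)$ be a closed subspace invariant under conjugation. By the Lax--Milgram lemma, each $f\in H^1(\R^3)$ has a unique $P_Vf\in f+V$ with $a(P_Vf,v)=0$ for all $v\in V$. For $w=P_Vf$ we have $a(w,\bar w)=a(w,\bar f)$, so that
\begin{equation}\label{proj}
\|P_Vf\|\le L\|f\| .
\end{equation}

Fix cut-offs $\chi_j$ equal to $1$ on $B(z_j,3\ve/2)$, supported in $B(z_j,2\ve)$, with $|\nabla\chi_j|\lesssim\ve^{-1}$. For $y\in X$ there is $f_y\in H^1(\R^3)$ such that
\begin{equation}\label{fy}
f_y=G_y\ \text{ on each }B(z_j,3\ve/2),\qquad\|f_y\|\lesssim Lm^{1/2}.
\end{equation}
Indeed, if $M\ve\le1$ we take $\sum_j\chi_jG_y$. Otherwise we multiply $G_y$ by a cut-off that vanishes in $B(y,\rho/4)$ and outside a fixed neighborhood of $\Omega$.

Let $V_D$ consist of the $H^1$ functions that vanish on $D$, and put $u_y:=-P_{V_D}f_y$. Then $\hat u^s(x,p)=\hat\lambda(p)u_{z^*}(x)$; this is the usual construction of the solution of \eqref{ibvp}, see \cite{BH}. The distribution $(p^2-\Delta)u_y$ is supported in $\overline D$, and $u_y$ is its convolution with $G$. Therefore
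\begin{equation}\label{uy}
u_y(x)=a(u_y,f_x),\qquad |u_y(x)|\lesssim L^3m,\qquad x,y\in X.
\end{equation}

Define the symmetric matrix $A$ and the vector $g_y$ by
\[
A_{jj}:=\frac1{C_j}\,\frac{2pr_j}{e^{2pr_j}-1},\qquad A_{jk}:=G(z_j-z_k)\quad(j\ne k),\qquad g_y:=(G_y(z_j))_{j=1}^M .
\]
Transforming \eqref{AV} gives, for large $\sigma$, $C_j\hat\alpha_j=\hat\lambda Q_j^{z^*}$ and $\widehat{\uav}(x,p)=\hat\lambda(p)w_{z^*}(x)$, where
\[
AQ^y=-g_y,\qquad w_y(x):=Q^y\cdot g_x .
\]
The dot denotes the bilinear product. Besides the Euclidean norm $|Q|$, we use
\[
|Q|_-^2:=\sum_j|Q_j|^2/C_j,\qquad |Q|_+^2:=\sum_jC_j|Q_j|^2 .
\]

Let $\tau_j$ be the uniform probability measure on $\partial B(z_j,r_j)$, and let $S_j:=\sinh(pr_j)/(pr_j)$, which is nonzero. Put
\[
W[Q]:=\sum_jS_j^{-1}Q_j\,G*\tau_j .
\]
If $(\Delta-p^2)F=0$ near $\overline B(z_j,r_j)$, the mean value formula reads $\langle\tau_j,F\rangle=S_jF(z_j)$. Hence $W[Q]=\sum_jQ_jG_{z_j}$ outside the balls $B(z_j,r_j)$. Since $S_jA_{jj}=e^{-pr_j}/(4\pi r_j)$, we also get
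\begin{equation}\label{W}
\langle\tau_j,W[Q]\rangle=S_j(AQ)_j,\qquad a(W[Q],v)=\sum_jS_j^{-1}Q_j\langle\tau_j,v\rangle .
\end{equation}

\begin{lemma}\label{stab}
The matrix $A$ is invertible for $\sigma>0$, and for $x,y\in X$,
\begin{equation}\label{wy}
\|W[Q^y]\|\lesssim L^2m^{1/2},\qquad|w_y(x)|\lesssim L^3m .
\end{equation}
If $|p|\ve\le1$, then for all $Q\in\mathbb C^M$, with absolute constants,
\begin{equation}\label{res}
|Q|_-\lesssim\|W[Q]\|\lesssim\frac{|p|}\sigma|AQ|_+ .
\end{equation}
In particular, for $|p|\ve\le1$,
\begin{equation}\label{Qy}
|Q^y|_-\lesssim L^2m^{1/2},\qquad|Q^y|\lesssim L^2(\ve m)^{1/2},\qquad\sum_j|Q^y_j|\lesssim L^2(M\ve m)^{1/2}.
\end{equation}
\end{lemma}

{\bf Proof.} By \eqref{W} and \eqref{coer},
\begin{equation}\label{en}
\frac\sigma{|p|}\|W[Q]\|^2\le\Big|\sum_jS_j^{-1}Q_j\overline{S_j(AQ)_j}\Big|\le|Q|_-|AQ|_+ .
\end{equation}
Thus $AQ=0$ forces $W[Q]=0$, and then $Q=0$. Let $V=\{v:\langle\tau_j,v\rangle=0\text{ for all }j\}$. Since $\langle\tau_j,f_y\rangle=S_jG_y(z_j)$, \eqref{W} shows that $W[Q^y]=-P_Vf_y$ and $w_y(x)=a(W[Q^y],f_x)$. Now \eqref{wy} follows from \eqref{proj} and \eqref{fy}.

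Suppose $|p|\ve\le1$, so that $|S_j|\le\sinh1$. Take a cut-off $\varphi_j$ equal to $1$ on $\overline B(z_j,r_j)$, supported in $B(z_j,2r_j)$, with $\|\varphi_j\|^2\lesssim r_j$. Testing \eqref{W} with $\varphi_j$ gives
\[
|Q_j|^2\lesssim r_j\int_{B(z_j,2r_j)}\big(|\nabla W[Q]|^2+|p|^2|W[Q]|^2\big).
\]
These balls are disjoint, so the first inequality in \eqref{res} follows. The second then follows from \eqref{en}. Finally, \eqref{Qy} comes from \eqref{wy}, \eqref{res} and $C_j\le4\pi\ve$. \hfill$\Box$

\medskip
The next lemma bounds the field that one hole receives from all the others. Summing absolute values would lose too much, so we use $L^2$ estimates. Write $[F]_j:=\sup_{B(z_j,h)}|F|$.

\begin{lemma}\label{inter}
(i) Let $\pi_k$ be probability measures on $\overline B(z_k,h)$ and let $Q\in\mathbb C^M$. Then $H_j:=\sum_{k\ne j}Q_k\,G*\pi_k$ satisfies
\[
\Big(\sum_j[\nabla^2H_j]_j^2\Big)^{1/2}\lesssim L^3d^{-3}|Q| .
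\]
(ii) If $|p|\ve\le1$ and $y\in X$, then $H^y_j:=\sum_{k\ne j}Q^y_kG_{z_k}$ satisfies
\[
\Big(\sum_j[\nabla H^y_j]_j^2\Big)^{1/2}\lesssim L^4d^{-3/2}m^{1/2}.
\]
\end{lemma}

{\bf Proof.} Let $\mathcal A_j:=\{3h/2<|x-z_j|<2h\}$, and suppose $(\Delta-p^2)F=0$ in $B(z_j,2h)$. Take a cut-off $\eta$ at scale $h$, equal to $1$ on $B(z_j,3h/2)$ and supported in $B(z_j,2h)$. Green's formula gives $F(x)=\int F\,(2\nabla\eta\cdot\nabla G_x+G_x\Delta\eta)$ for $x\in B(z_j,h)$. Hence
\begin{equation}\label{int}
[F]_j\lesssim Lh^{-3/2}\|F\|_{L^2(\mathcal A_j)} .
\end{equation}

(i) Take cut-offs $\eta_k$ at scale $h$, equal to $1$ on $B(z_k,2h)$ and supported in $B(z_k,3h)$. Put $U:=\sum_kQ_k(1-\eta_k)\,G*\pi_k$. Then $U=H_j$ on $B(z_j,2h)$. The function $(p^2-\Delta)U$ is supported in the disjoint shells $2h\le|x-z_k|\le3h$, and it is $O(Lh^{-3}|Q_k|)$ on the $k$-th one. Its $L^2$ norm is therefore $O(Lh^{-3/2}|Q|)$. For $\xi\in\R^3$ we have $\mathrm{Re}\,(\bar p(|\xi|^2+p^2))\ge\sigma|\xi|^2$, so $|\xi|^2\le L\big||\xi|^2+p^2\big|$. Plancherel's theorem gives $\|\nabla^2U\|_{L^2}\lesssim L^2h^{-3/2}|Q|$. Apply \eqref{int} to $\nabla^2H_j$ and sum over $j$.

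(ii) On $\mathcal A_j$ we have $H_j^y=W[Q^y]-Q_j^yG_{z_j}$, and $\|\nabla G_{z_j}\|_{L^2(\mathcal A_j)}\lesssim Lh^{-1/2}$. By \eqref{wy}, \eqref{Qy} and $\ve\le h$, we get $\sum_j\|\nabla H^y_j\|^2_{L^2(\mathcal A_j)}\lesssim L^6m$. Apply \eqref{int} to $\nabla H^y_j$. \hfill$\Box$

\section{Proof of Theorem \ref{Main}: the error estimate}\label{sec3}

We first compare $u_y$ with $w_y$ at the centers of charge, and then move the centers.

\begin{lemma}\label{freq}
If the $z_j$ are the centers of charge, then $|u_y(x)-w_y(x)|\lesssim L^{12}E$ for all $x,y\in X$ and $\sigma>0$.
\end{lemma}

{\bf Proof.} If $|p|\ve>1$, then \eqref{uy} and \eqref{wy} give the bound $L^3m\le L^5\ve^2m\le L^5M\ve^3$. So we assume $|p|\ve\le1$.

The measure $\nu_j-\delta_{z_j}$ annihilates affine functions. Hence $|\langle\nu_j-\delta_{z_j},F\rangle|\lesssim\ve^2\sup_{B(z_j,\ve)}|\nabla^2F|$. By Lemma \ref{inter}(i), for any probability measures $\pi_k$ on $\overline B(z_k,h)$,
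\begin{equation}\label{bil}
\Big|\sum_{j\ne k}Q_jQ'_k\,\langle\nu_j-\delta_{z_j},G*\pi_k\rangle\Big|\lesssim L^3\ve^2d^{-3}|Q||Q'|,\qquad Q,Q'\in\mathbb C^M.
\end{equation}
Next, the function
\[
N(x):=G(x)-\frac1{4\pi|x|}=-\frac p{4\pi}\int_0^1e^{-p\vartheta|x|}\,d\vartheta
\]
has Lipschitz constant at most $|p|^2$. We have $G*\nu_j=C_j^{-1}+N*\nu_j$ on $D_j$. Expanding $A_{jj}$ in powers of $pr_j$, we find
\begin{equation}\label{diag}
A_{jj}=\frac1{C_j}-\frac p{4\pi}+O(|p|^2\ve),\qquad \frac1{C_j}+N*\nu_j=A_{jj}+O(|p|^2\ve)\ \text{ on }B(z_j,2\ve).
\end{equation}

We take the trial field $v_y:=\sum_kQ^y_k\,G*\nu_k\in H^1(\R^3)$, and claim that
\begin{equation}\label{trial}
\|v_y-u_y\|^2\lesssim L^{12}E .
\end{equation}
On $D_j$ we have $G_y+v_y=F_j+R_j$, where the functions
\[
F_j:=G_y+H_j^y+Q_j^y(C_j^{-1}+N*\nu_j),\qquad R_j:=\sum_{k\ne j}Q_k^y\,G*(\nu_k-\delta_{z_k})
\]
are defined on all of $\overline B(z_j,2\ve)$.

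The $j$-th equation of $AQ^y=-g_y$ and \eqref{diag} give $F_j(z_j)=O(L^2\ve|Q_j^y|)$. Also $|\nabla F_j|\lesssim L+[\nabla H_j^y]_j+L^2|Q^y_j|$. By Lemma \ref{inter}(ii) and \eqref{Qy},
\[
\sum_j\|\chi_jF_j\|^2\lesssim\ve^3\sum_j\big(L^2+[\nabla H_j^y]_j^2+L^4|Q_j^y|^2\big)\lesssim L^8E .
\]
Let $|R_j|$ attain its maximum over $\overline B(z_j,2\ve)$ at $x_j$. Since $(\Delta-p^2)R_j=0$ in that ball, Caccioppoli's inequality gives $\|\chi_jR_j\|^2\lesssim\ve|R_j(x_j)|^2$. Using \eqref{bil} with $\pi_k=\delta_{x_k}$, we obtain $|\sum_jQ'_jR_j(x_j)|\lesssim L^3\ve^2d^{-3}|Q^y||Q'|$ for every $Q'$. By duality,
\[
\sum_j\|\chi_jR_j\|^2\lesssim L^6\ve^5d^{-6}|Q^y|^2\lesssim L^{10}(\ve/d)^6m .
\]
Thus $e_y:=\sum_j\chi_j(F_j+R_j)$ satisfies $\|e_y\|^2\lesssim L^{10}E$. Moreover $v_y+f_y-e_y\in V_D$, and $a(v_y,\cdot)$ vanishes on $V_D$. Therefore $v_y-u_y=P_{V_D}e_y$, and \eqref{trial} follows from \eqref{proj}.

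Now consider
\[
J:=a(v_y,f_x)+a(v_x,f_y)+a(v_x,v_y).
\]
Since $f_x+u_x$ and $f_y+u_y$ lie in $V_D$, we have $a(v_y,f_x)=-a(v_y,u_x)$ and $a(v_x,f_y)=-a(v_x,u_y)$. In the same way, \eqref{uy} gives $u_y(x)=-a(u_x,u_y)$. Hence
\begin{equation}\label{stat}
J-u_y(x)=a(v_x-u_x,v_y-u_y)=O(L^{12}E).
\end{equation}
On the other hand, $w_y(x)=Q^y\cdot g_x+Q^x\cdot g_y+Q^x\cdot AQ^y$. So $J-w_y(x)=I_1+I_2+I_3$, where
\begin{align*}
I_1&:=\sum_j\big(Q_j^y\langle\nu_j-\delta_{z_j},G_x\rangle+Q_j^x\langle\nu_j-\delta_{z_j},G_y\rangle\big),\\
I_2&:=\sum_jQ_j^xQ_j^y\big(\langle\nu_j,G*\nu_j\rangle-A_{jj}\big),\\
I_3&:=\sum_{j\ne k}Q_j^xQ_k^y\big(\langle\nu_j,G*\nu_k\rangle-G(z_j-z_k)\big).
\end{align*}
The last bracket equals $\langle\nu_j-\delta_{z_j},G*\nu_k\rangle+\langle\nu_k-\delta_{z_k},G*\delta_{z_j}\rangle$. By \eqref{diag} and \eqref{bil},
\begin{equation}\label{I}
|I_1|\lesssim L^2\ve^2\sum_j(|Q^x_j|+|Q^y_j|),\qquad|I_2|\lesssim L^2\ve|Q^x||Q^y|,\qquad|I_3|\lesssim L^3\ve^2d^{-3}|Q^x||Q^y| .
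\end{equation}
In view of \eqref{Qy}, all three terms are $O(L^7E)$. With \eqref{stat}, this proves the lemma. \hfill$\Box$

\begin{lemma}\label{shift}
Let $w$ and $w'$ correspond to two choices of centers, $z_j$ and $z_j'$. Then $|w'_y(x)-w_y(x)|\lesssim L^6E'$ for $x,y\in X$.
\end{lemma}

{\bf Proof.} If $|p|\ve>1$, use \eqref{wy} and $m\le L\ve m\le L(M\ve^3m)^{1/2}$. Let $|p|\ve\le1$, and mark with primes the quantities attached to the $z_j'$. The two linear systems and the symmetry of $A$ give
\begin{equation}\label{two}
w'_y(x)-w_y(x)=Q'^y\cdot(g_x'-g_x)+Q^x\cdot(g'_y-g_y)+Q^x\cdot(A'-A)Q'^y .
\end{equation}
Since $|z_j-z_j'|\le\ve$, the first two terms are $O(L^3\ve(M\ve m)^{1/2})$ by \eqref{Qy}. The diagonals of $A$ and $A'$ agree, so the third term equals
\[
\sum_jQ_j^x\big(H_j'^y(z_j')-H_j'^y(z_j)\big)+\sum_kQ_k'^y\big(H^x_k(z_k')-H_k^x(z_k)\big).
\]
By Lemma \ref{inter}(ii) and \eqref{Qy}, this is $O(L^6(\ve/d)^{3/2}m)$. Alternatively, $|A'_{jk}-A_{jk}|\lesssim L\ve d_{jk}^{-2}$, and Schur's test gives the bound $O(L^5\ve^2\Sigma m)$. \hfill$\Box$

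\medskip
We can now finish the proof of Theorem \ref{Main}. The functions $u_{z^*}(x)$ and $w_{z^*}(x)$ are holomorphic for $\sigma>0$ and obey \eqref{uy} and \eqref{wy}. Also $|\hat\lambda(p)|\lesssim(1+|p|)^{-14}\|\lambda\|_{W^{14,1}}$. Hence, for every $\sigma>0$,
\[
u^s(x,t)-\uav(x,t)=\frac1{2\pi}\int_\R e^{pt}\,\hat\lambda(p)\big(u_{z^*}(x)-w_{z^*}(x)\big)\,d\omega .
\]
Choose $\sigma=(1+t)^{-1}$ and apply Lemma \ref{freq}. For arbitrary centers, apply Lemma \ref{shift} as well. \hfill$\Box$

\section{Application to the system without averaging}\label{sec4}

In this section we prove Theorem \ref{Orig}. By Theorem \ref{Main}, it suffices to show that $\uFL-\uav=O(\ve m)$ for arbitrary centers. After multiplying by a cut-off, of Gevrey order $\theta$ in case (b), we may assume that $\lambda$ is supported in $[0,T+1]$.

The matrix $A^0$ of the transformed system \eqref{FL} is obtained from $A$ by replacing $A_{jj}$ with $1/C_j$. Let $A^0Q^{0,y}=-g_y$ and $w_y^0(x):=Q^{0,y}\cdot g_x$.

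\begin{lemma}\label{region}
There is an absolute constant $\kappa_0\in(0,1]$ with the following property. If $\sigma\ge1$, and either $\ve|p|^2\le\kappa_0\sigma$ or $\sigma\ge\sigma_*$, then $A^0$ is invertible and
\[
|w^0_y(x)-w_y(x)|\lesssim|p|^6\,\ve m,\qquad x,y\in X .
\]
\end{lemma}

{\bf Proof.} Suppose first that $\ve|p|^2\le\kappa_0\sigma$. Then $|p|\ve\le1$, and \eqref{diag} gives
\[
|(A^0-A)Q|_+\lesssim|p|\ve|Q|_-
\]
with an absolute constant. For small $\kappa_0$ this term can be absorbed in \eqref{res}, and we get $|Q|_-\lesssim(|p|/\sigma)|A^0Q|_+$. So $A^0$ is invertible. From $A^0(Q^{0,y}-Q^y)=(A-A^0)Q^y$ we deduce $|Q^{0,y}|_-\lesssim|Q^y|_-$. As in \eqref{two},
\[
|w_y^0(x)-w_y(x)|=|Q^x\cdot(A^0-A)Q^{0,y}|\lesssim|p|\ve\,|Q^x|_-|Q^y|_-\lesssim|p|^5\ve m .
\]

In the remaining case, $\sigma\ge\sigma_*$ and $\ve|p|^2>\kappa_0$. By \eqref{kato}, a Neumann series in the maximum norm shows that $A^0$ is invertible and that $|Q_j^{0,y}|\lesssim C_j$. Since $M\lesssim\ve^{-3}$, we have $|w^0_y(x)|\lesssim M\ve\lesssim\ve^{-2}m\lesssim|p|^6\ve m$. Finally, $|w_y(x)|\lesssim|p|^3m\lesssim|p|^5\ve m$. \hfill$\Box$

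\medskip
Under either (a) or (b), $\ve\sigma_*\le\kappa_0/2$ for small $\ve$. Define
\[
\Gamma(\omega):=\min\big\{\sigma_*,\ \max\{1,2\ve\omega^2/\kappa_0\}\big\}.
\]
This function has Lipschitz constant at most $2$. If $\Gamma(\omega)\le\sigma<\sigma_*$, then $\ve\omega^2\le\kappa_0\sigma/2$ and $\ve\sigma^2\le\kappa_0\sigma/2$. So Lemma \ref{region} applies throughout the region $\sigma\ge\Gamma(\omega)$. We may therefore move the contour of the inverse Laplace transform to $p=\Gamma(\omega)+i\omega$. For $0\le t\le T$ this gives
\begin{equation}\label{cont}
|\uFL(x,t)-\uav(x,t)|\lesssim\ve m\int_\R e^{T\Gamma(\omega)}|p|^6|\hat\lambda(p)|\,d\omega .
\end{equation}
It remains to bound the integral independently of $\ve$.

In case (a), let $\sigma_*\le K\log(1/\ve)$. Wherever $\Gamma(\omega)>1$ we have $1/\ve<2\omega^2/\kappa_0$, and so $e^{T\Gamma(\omega)}\le(2\omega^2/\kappa_0)^{KT}$. Since $\hat\lambda$ decays faster than any power of $|p|$, the integral is bounded.

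In case (b), we integrate by parts $n$ times and optimize over $n$. This gives $|\hat\lambda(p)|\le Ke^{-c|p|^{1/\theta}}$ for $\sigma\ge0$, with $K,c>0$ depending on $\lambda$. Bounding a minimum by a weighted geometric mean, we have
\[
\Gamma(\omega)\le1+\big(2\ve\sigma_*^{2\theta-1}/\kappa_0\big)^{1/(2\theta)}|\omega|^{1/\theta}.
\]
The coefficient of $|\omega|^{1/\theta}$ tends to zero, so the integral is again bounded.

Finally we estimate $\sigma_*$. Comparing each term of \eqref{kato} with an integral over $B(z_j,4h)$ bounds the sum by a constant times
\[
\frac{\ve}{d^3}\int_{\R^3}\frac{e^{-\sigma|x|/2}}{|x|}\,dx\lesssim\frac{\ve}{d^3\sigma^2}.
\]
Thus $\sigma_*\lesssim1+(\ve/d^3)^{1/2}$. This gives (a) for $\beta\le1/3$, and it gives the stated condition on $\theta$. Moreover, the $k$-th nearest center to $z_i$ is at distance $\gtrsim k^{1/3}d$. So the sum in \eqref{kato} is also $O(\ve M^{2/3}/d)$, and $\sigma_*=1$ for small $\ve$ if $\beta+2s/3<1$. Theorem \ref{Orig} is proved. \hfill$\Box$

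\section{Examples}\label{sec5}

\subsection{Needles and balls: proof of Theorem \ref{Opt}}

We take $p=1$ and $x=y=z^*=-e_1$. On a small fixed cube centered at the origin, $G_y$ and $\partial_1^2G_y$ are bounded below by a positive constant. Let $n:=\lfloor\ve^{-\min\{s,1\}/3}\rfloor$, and choose in this cube a cubic grid of $n^3$ sites with spacing comparable to $1/n$.
\begin{itemize}
\item If $\beta\le1/3$, we put one center at each site. Then we can take $d\asymp1/n$, and $E\asymp n^3\ve^3$.
\item If $\beta>1/3$, we put two centers, $z$ and $z+\ve^\beta e_2$, at each site $z$. Then we can take $d\asymp\ve^\beta$, and $E\asymp n^3\ve^{4-3\beta}$.
\end{itemize}
In both cases \eqref{reg} holds and $E\asymp\ve^\gamma$.

The first cluster consists of the needles
\[
D_j=z_j+\tfrac\ve2\{\xi:\ \xi_1^2+(\xi_2^2+\xi_3^2)/b^2<1\}.
\]
Their common capacitance is $\kappa\ve$, where $\kappa=\kappa(b)\to0$ as $b\to0$. The equilibrium measure of an ellipsoid is the affine image of the uniform measure on the unit sphere \cite[Chapter VII]{Kel}. So $\nu_j$ has mean $z_j$ and covariance $\frac{\ve^2}{12}\mathrm{diag}(1,b^2,b^2)$. The second cluster consists of the balls with the same centers and capacitances. Both clusters have the same $Q:=Q^y$ and the same $w_y$.

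Below, $b$ is small and fixed, and $\ve$ is small in terms of $b$. The implied constants do not depend on $b$. We have $A_{jj}^{-1}\asymp\kappa\ve$ and $\ve\sum_{k\ne j}G(z_j-z_k)\lesssim\ve(n^3+\ve^{-\beta})\lesssim1$. A Neumann series therefore gives $-Q_j\asymp\kappa\ve$ for every $j$.

Consider the needles. As $p=1$ and $x=y$, identity \eqref{stat} reads $J-u_y(y)=\|v_y-u_y\|^2\ge0$. Hence
\[
u_y(y)-w_y(y)\le I_1+I_2+I_3 .
\]
By Taylor's formula,
\[
\langle\nu_j-\delta_{z_j},G_y\rangle=\frac{\ve^2}{24}\big(\partial_1^2G_y(z_j)+O(b^2+\ve)\big)\asymp\ve^2 .
\]
So $-I_1\asymp\kappa n^3\ve^3$. By \eqref{I}, $I_2=O(\kappa^2n^3\ve^3)$.

If $\beta\le1/3$, then \eqref{I} and $n^3\ve\le1$ also give $I_3=O(\kappa^2n^3\ve^3)$. Hence $I_1+I_2+I_3\le-c\kappa E$.

If $\beta>1/3$, the bracket in $I_3$ for two centers at the same site equals
\[
\frac{\ve^2}{12}(\partial_1^2+b^2\partial_2^2+b^2\partial_3^2)G(\ve^\beta e_2)+O(\ve^{3-4\beta})=-\frac{\ve^{2-3\beta}}{48\pi}\big(1-b^2+o(1)\big).
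\]
These pairs contribute at most $-c\kappa^2n^3\ve^{4-3\beta}$. For centers at different sites the bracket is $O(\ve^2|z_j-z_k|^{-3})$. Such pairs contribute $O(n^6\ve^4\log(2n))=O(n^3\ve^3\log(1/\ve))$, which is $o(E)$.

In both cases the needles satisfy $u_y(y)-w_y(y)\le-c\kappa^2E$. The balls have diameter less than $\kappa\ve$, so for them Lemma \ref{freq} gives $|u_y(y)-w_y(y)|\lesssim\kappa^3E$. We now fix $b$ so small that the two values of $u_y(y)$ differ by at least $c\kappa^2E/2$.

Put $\Delta(t):=u_1^s(z^*,t)-u^s_2(z^*,t)$. Since $\hat\lambda(1)>0$, we have shown that
\[
\Big|\int_0^\infty e^{-t}\Delta(t)\,dt\Big|\ge c'E,
\]
with $c'>0$ independent of $\ve$. The two clusters have the same $\uav$, so Theorem \ref{Main} gives $|\Delta(t)|\le K'(1+t)^{12}E$. For a large $T$, independent of $\ve$, the part of the integral over $t>T$ is thus at most $c'E/2$. Hence $\max_{[0,T]}|\Delta|\ge c'E/2$. \hfill$\Box$

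\subsection{A cluster with coherent echoes: proof of Theorem \ref{Fail}}

Each reflection in \eqref{FL} changes the sign of the signal. We place the holes so that, at one very high frequency, each flight between two holes changes the sign back. All the echoes then add up.

After a rotation, $y:=z^*=e_3$. Put
\[
\ell:=4\ve^\beta,\qquad n:=\lceil10\,\ve^{(\beta-1)/2}\rceil,\qquad M:=n^3,\qquad\Lambda:=2n\ell .
\]
The holes are balls of radius $r=\ve/2$. Their centers are indexed by $j\in\{1,\dots,n\}^3$ and have the form
\[
z_j(\xi_j):=\ell\,\big(j_1+j_3/n,\ j_2,\ j_3+\xi_j/2\big),\qquad\xi_j\in[0,1].
\]
For any choice of the $\xi_j$, the mutual distances of the centers lie in $[\ell/2,\Lambda]$, and $|z_j|\le2\Lambda$. For small $\ve$, the holes are at least $\ve^\beta$ apart, and $M\le\ve^{-s}$ because $s>3(1-\beta)/2$. Furthermore,
\begin{equation}\label{par}
\frac{(M-1)r}\Lambda\ge\frac{n^2\ve^{1-\beta}}{32}>e,\qquad M\Lambda\asymp\ve^{3\beta-2},\qquad M\ve\to0 .
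\end{equation}
Set $\eta:=(2+2T/\ell)^{-1}$.

\begin{lemma}\label{phase}
For small $\ve$ there is $\omega\ge1$ with $\log\omega=O(M\log(1/\ve))$, and a choice of the $\xi_j$, such that for all $j\ne k$,
\[
\mathrm{dist}\big(\omega|z_j-z_k|,\ \pi+2\pi\mathbb Z\big)\le\eta,\qquad\mathrm{dist}\big(\omega|y-z_j|,\ 2\pi\mathbb Z\big)\le\eta .
\]
\end{lemma}

{\bf Proof.} We use the greedy embedding of a clique into a pseudo-random graph; see \cite{KrS} for this standard argument. Put
\[
q:=\frac\eta{2\pi},\qquad\omega:=M\ve^{-3}(2/q)^{2M+2}.
\]
Since $q\ge\ve$ for small $\ve$, the frequency $\omega$ has the required size.

For $j\ne k$ we can write $|z_j(\xi)-z_k(\xi')|=\phi_{jk}(\xi-\xi')$, where $\phi_{jk}(t)=(\varrho^2+(c+\ell t/2)^2)^{1/2}$. Here $c$ is a constant, and $\varrho\ge\ell/n$ is the distance between the projections of the two centers on the $(e_1,e_2)$-plane. For $|t|\le1$ and small $\ve$,
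\[
\phi_{jk}''=\frac{\ell^2\varrho^2}{4\phi_{jk}^3}\ge\frac\ell{32n^5}\ge\ve^2 .
\]
Let $\chi$ be the $2\pi$-periodic tent function of height $1$ and half-width $\eta$, centered at $\pi$. Its mean is $q$, and the moduli of its Fourier coefficients sum to $1$. Van der Corput's lemma \cite[Chapter VIII]{St} says that $|\int_Ie^{i\Phi}|\lesssim\mu^{-1/2}$ if $|\Phi''|\ge\mu$ on an interval $I$. We apply it to each nonconstant Fourier mode of $\chi$. It follows that the Fourier transform of $\mathbf 1_{[-1,1]}\,(\chi(\omega\phi_{jk})-q)$ is bounded by some $\Theta$ with $\Theta^2\lesssim(\omega\ve^2)^{-1}$. By Plancherel's theorem and Chebyshev's inequality, every $U\subset[0,1]$ of positive measure satisfies
\begin{equation}\label{mix}
\Big|\Big\{\xi\in[0,1]:\ \int_U\chi\big(\omega\phi_{jk}(\xi-\xi')\big)\,d\xi'<\frac q2|U|\Big\}\Big|\le\frac{4\Theta^2}{q^2|U|}.
\end{equation}

Number the holes from $1$ to $M$. Let $U_k$ be the set of $\xi_k$ that satisfy the second condition of the lemma. The derivative of $|y-z_k(\xi)|$ in $\xi$ is $-\frac\ell2(1+o(1))$, and $\omega\ell\to\infty$. Hence $|U_k|=(1+o(1))\eta/\pi\ge q/2$.

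Suppose that $\xi_1,\dots,\xi_{j-1}$ have been chosen. Suppose also that for each $k\ge j$ we have a set $U_k$, with $|U_k|\ge(q/2)^j$, of values that meet the conditions relative to $y,z_1,\dots,z_{j-1}$. The exceptional sets in \eqref{mix}, taken with $U=U_k$ for $k>j$, have total measure at most
\[
M\Theta^2(2/q)^{M+2}\lesssim\ve\,(q/2)^M .
\]
For small $\ve$ this is less than $|U_j|$, so we can choose $\xi_j\in U_j$ outside all of them. For $k>j$, we replace $U_k$ by its subset on which $\chi(\omega\phi_{jk}(\xi_j-\cdot))>0$. This subset has measure at least $(q/2)^{j+1}$, which completes the induction. \hfill$\Box$

\medskip
Fix the centers given by Lemma \ref{phase}. Iterating \eqref{FL} gives the finite sum
\begin{equation}\label{path}
\uFL(y,T)=-\sum_{k\ge0}(-1)^k\sum_{\mathbf j}b_{\mathbf j}\,\lambda(T-l_{\mathbf j}).
\end{equation}
Here $\mathbf j=(j_0,\dots,j_k)$ runs over the sequences whose consecutive entries are distinct. The number $l_{\mathbf j}$ is the length of the path $y,z_{j_0},\dots,z_{j_k},y$, and
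\[
b_{\mathbf j}:=\frac r{4\pi|y-z_{j_0}||y-z_{j_k}|}\prod_{i=1}^k\frac r{|z_{j_i}-z_{j_{i-1}}|}>0 .
\]

Put $\tau:=(T-2)/3$. Fix a smooth $\psi\ge0$, supported in $[0,T+1]$ and equal to $1$ on $[\tau,T]$. Take the complex signal $\lambda_\ve(t):=e^{i\omega t}\psi(t)$. Only paths with $k\le2T/\ell$ contribute to \eqref{path}. For these, Lemma \ref{phase} shows that $(-1)^ke^{-i\omega l_{\mathbf j}}$ has argument at most $(k+2)\eta\le1$ in modulus. Hence
\[
|\uFL(y,T)|\ge\cos1\ \sum_{k}\sum_{\mathbf j}b_{\mathbf j}\,\psi(T-l_{\mathbf j}).
\]
We keep only the $M(M-1)^k$ paths with $k=\lfloor\tau/\Lambda\rfloor$. For small $\ve$, they have $l_{\mathbf j}\le2+4\Lambda+\tau\le T-\tau$ and $b_{\mathbf j}\gtrsim r(r/\Lambda)^k$. By \eqref{par},
\begin{equation}\label{big}
|\uFL(y,T)|\gtrsim\ve\,e^{\tau/\Lambda}\qquad\text{for the signal }\lambda_\ve .
\end{equation}

On the other hand, for each fixed integer $\mu$, Lemma \ref{phase} and \eqref{par} give
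\[
\log\big(\ve^{-1}\|\lambda_\ve\|_{C^\mu}\big)=O(M\log(1/\ve))=o(1/\Lambda),
\]
because $\beta>2/3$. Now take a sequence $\ve\to0$. The maps $\lambda\mapsto\uFL(y,T)$ are continuous linear functionals on the Fr\'echet space of smooth functions supported in $[0,T+1]$. By \eqref{big} and the last estimate, they are not equicontinuous. The Banach--Steinhaus theorem yields a single $\lambda$ on which they are unbounded. Taking its real or imaginary part and passing to a subsequence, we obtain a real signal with $|\uFL(y,T)|\to\infty$. For this signal, \eqref{uy} gives $u^s(y,T)=O(M\ve)\to0$. \hfill$\Box$

\end{document}
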